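\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coder}{Coder}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ev}{ev}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[$A_\infty$-coderivations via a twisting cochain]
{$A_\infty$-coderivations and Hochschild cohomology\\ via a twisting cochain}
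\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negron, Volkov and Witherspoon proved that the $A_\infty$-coderivations of any
projective bimodule resolution of an algebra, taken modulo the inner ones, form a
Gerstenhaber algebra isomorphic to Hochschild cohomology. We give a short proof.
It rests on one twisting cochain, from the tensor coalgebra of the algebra to the
cobar construction of the resolution, and it needs neither homotopy liftings nor
calculations with the higher comultiplications. It also shows that the isomorphism
is induced by quasi-isomorphisms of dg Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

By an observation of Stasheff~\cite{Stasheff}, the Hochschild cochains of an algebra
$A$ are the coderivations of its tensor coalgebra $T$, and the bracket of
Gerstenhaber~\cite{Gerstenhaber} is their commutator. Negron, Volkov and
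Witherspoon~\cite[Theorem~4.1.1]{NVW} found a counterpart for every projective
bimodule resolution $P$ of $A$. Such a resolution is an $A_\infty$-coalgebra, and its
$A_\infty$-coderivations modulo the inner ones recover the Gerstenhaber algebra
$\HH^*(A)$. Their proof solves the equations for a coderivation one component at a
time. It treats even and odd components separately, and removes the odd obstructions
by means of two auxiliary families of maps. The brackets are then compared through
Volkov's theorem on homotopy liftings~\cite{Volkov}, and the Gerstenhaber axioms are
checked by separate calculations.

In this paper we prove the same theorem, in full, without these steps
(Theorem~\ref{mainthm}). Let $\Omega$ be the cobar construction of $P$. The weak
counit of $P$ amounts to a map of dg algebras from $\Omega$ to a polynomial ring
$A[t]$, and this map is a quasi-isomorphism on each tensor power of $P$. An evident
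twisting cochain $T\to A[t]$ therefore lifts to a twisting cochain
$\theta:T\to\Omega$. Derivations of $\Omega$ and coderivations of $T$ can both be
composed with $\theta$, and we show that the resulting maps
\[
  \Der(\Omega)\longrightarrow \Hom^\theta(T,\Omega)\longleftarrow \Coder(T)
\]
to the twisted Hom complex are quasi-isomorphisms. All that remains of the
distinction between even and odd is the complex~\eqref{eq:K} of one-dimensional
vector spaces. Compatibility with brackets is then formal, and compatibility with
cup products is one component of the equation satisfied by $\theta$.

Apart from~\cite{NVW}, whose techniques were carried over to exact monoidal
categories in~\cite{VW}, the closest work is that of Lowen and Van den
Bergh~\cite{LVdB}. They prove, for more general monoidal categories, that the
projection $\Der(\Omega)\to\Hom_{A^e}(P,A)$ is a
quasi-isomorphism~\cite[Proposition~5.6]{LVdB}. When the resolution is a strictly
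coassociative and counital dg coalgebra, they use properads to compare
$\Der(\Omega)$ with the Hochschild complex as
$B_\infty$-algebras~\cite[Theorem~1.2]{LVdB}. That conclusion is stronger than ours,
while our argument applies directly to any $A_\infty$-coalgebra structure. Comparing
two brackets through a third Lie algebra that projects onto both is a device of
Keller~\cite{Keller}, used also in~\cite{LVdB}. Twisting cochains go back to
Brown~\cite{Brown}. They are applied to Hochschild cohomology in~\cite{BG,Negron}, and
brackets are treated through cobar constructions over the ground field
in~\cite{BB,FMT}. The obstruction argument that produces $\theta$ is the usual one of
deformation theory (cf.~\cite{GM}). What we add is the cochain $\theta$ itself, which
takes values in a cobar construction over $A$ and does not vanish on the empty word,
and the reduction of the theorem to $A[t]$.

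Section~\ref{sec:prelim} contains the definitions and two elementary lemmas. In
Section~\ref{sec:theta} we construct $\theta$ (Proposition~\ref{prop:theta}) and
compute the cohomology of $\Hom^\theta(T,\Omega)$ (Proposition~\ref{prop:E}). The
theorem is proved in Section~\ref{sec:main}. We take from~\cite{NVW} only
definitions. Besides basic facts on projective resolutions, we rely only on the
classical description of $\HH^*(A)$ recalled in Section~\ref{subsec:hoch}.

We fix a field $\kk$ of any characteristic and a unital $\kk$-algebra $A$, and
regard $A$-bimodules as modules over $A^e=A\ot A^{op}$. Unadorned $\ot$ and $\Hom$
are over $\kk$. Differentials have degree $+1$, products of graded spaces are formed
degree by degree, and commutators are graded. Tensor products of maps obey the Koszul
rule $(f\ot g)(x\ot y)=(-1)^{|g||x|}f(x)\ot g(y)$, and Hom complexes have differential
$\partial f=df-(-1)^{|f|}fd$. A quasi-isomorphism may have nonzero degree, in which
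case it need only commute with the differentials up to sign. We write $f\sim g$ when
$f-g$ is a coboundary.

\section{$A_\infty$-coderivations and Hochschild cochains}\label{sec:prelim}

In this section we describe the two sides of the isomorphism, and record a standard
test for quasi-isomorphisms.

\subsection{The cobar construction and its derivations}

A \emph{shifted projective bimodule resolution} of $A$ is a complex $P$ of projective
$A^e$-modules, concentrated in degrees $\le 1$, with an $A^e$-linear
quasi-isomorphism $\mu:P\to A$ of degree $-1$. Fix one, and form the completed tensor
algebra
\[
  \Omega=\prod_{n\ge 0}P^{\ot_A n}.
\]
We say that $P^{\ot_A n}$ has \emph{weight} $n$, and we let $\epsilon:\Omega\to A$ be
the projection to weight $0$. Let $\Der(\Omega)$ be the graded Lie algebra of
$A^e$-linear derivations of $\Omega$ that are continuous for the filtration by weight.
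Such a derivation $\alpha$ kills $A$, and is freely determined by the components
$\alpha_n:P\to P^{\ot_A n}$, $n\ge 0$, of its restriction to $P$.

\begin{Def}\label{def:coalg}
An \emph{$A_\infty$-coalgebra structure} on $P$ is an element $\delta\in\Der(\Omega)$
of degree $1$, with $\delta^2=0$, $\delta_0=0$ and $\delta_1=d_P$, for which $\mu$ is
a \emph{weak counit}:
\begin{equation}\label{eq:counit}
  (\mu\ot_A\mu)\delta_2=\mu,\qquad \mu^{\ot_A n}\delta_n=0\quad(n>2).
\end{equation}
The dg algebra $(\Omega,\delta)$ is the \emph{cobar construction} of $P$. The
cocycles of the differential $[\delta,-]$ on $\Der(\Omega)$ are the
\emph{$A_\infty$-coderivations} of $P$, and its coboundaries are the \emph{inner}
ones. We denote these two spaces by $\Coder^\infty(P)$ and $\Inn^\infty(P)$.
\end{Def}

This is the setting of~\cite[Sections~2.1--2.3 and~3.1]{NVW}. A structure with
$(\mu\ot_A\mu)\delta_2=-\mu$ is covered too, on replacing $\mu$ by $-\mu$. From now on
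$\delta$ is an arbitrary $A_\infty$-coalgebra structure on $P$.

\subsection{The cup product}

For $\alpha,\beta\in\Der(\Omega)$, let $S$ be the continuous operator on $\Omega$ that
vanishes in weights $0$ and $1$, and is given in weight $n\ge 2$ by
\[
  \sum_{i+j+l=n-2}
  1^{\ot_A i}\ot_A\alpha|_P\ot_A 1^{\ot_A j}\ot_A\beta|_P\ot_A 1^{\ot_A l}.
\]
The \emph{cup product} $\alpha\smile\beta$ of~\cite[Section~2.4]{NVW} is the
derivation that agrees with $(-1)^{|\beta|}S\delta$ on $P$. Its degree is
$|\alpha|+|\beta|+1$, and
\begin{equation}\label{eq:cup0}
  (\alpha\smile\beta)_0=(-1)^{|\beta|}(\alpha_0\ot_A\beta_0)\delta_2 .
\end{equation}

\begin{lemma}\label{lem:cup}
If $\alpha$ and $\beta$ are $A_\infty$-coderivations, then so is $\alpha\smile\beta$.
\end{lemma}

\begin{proof}
Let $m$ be the multiplication of $\Omega$. Then
\[
  Sm=m(S\ot 1+1\ot S+\alpha\ot\beta),\qquad \delta m=m(\delta\ot 1+1\ot\delta).
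\]
Since $[\delta,\alpha]=[\delta,\beta]=0$, it follows that
$[\delta,S]m=m([\delta,S]\ot 1+1\ot[\delta,S])$. So $[\delta,S]$ is a derivation, and
it is a cocycle because $\delta^2=0$. As $S$ kills $P$, comparing restrictions to $P$
gives $\alpha\smile\beta=(-1)^{|\alpha|+1}[\delta,S]$.
\end{proof}

\subsection{Twisting cochains and the Hochschild complex}\label{subsec:hoch}

Let $T=\bigoplus_{n\ge0}A^{\ot n}$, with the word $[a_1|\cdots|a_n]$ in degree $-n$.
It is a dg coalgebra, with coproduct and differential
\begin{align*}
  \Delta[a_1|\cdots|a_n]&=\sum_{i=0}^n[a_1|\cdots|a_i]\ot[a_{i+1}|\cdots|a_n],\\
  b[a_1|\cdots|a_n]&=\sum_{i=1}^{n-1}(-1)^{i-1}[a_1|\cdots|a_ia_{i+1}|\cdots|a_n].
\end{align*}
For a dg algebra $R$ with multiplication $m$, the complex $\Hom(T,R)$ is a dg algebra
under the convolution $e*e'=m(e\ot e')\Delta$. A \emph{twisting cochain} is an element
$\tau\in\Hom(T,R)$ of degree $1$ such that
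\[
  \partial\tau+\tau*\tau=0.
\]
We do not require $\tau$ to vanish on the empty word $[\,]$. The derivation
$\partial_\tau=\partial+[\tau,-]$ of $\Hom(T,R)$ then has square zero, and we write
$\Hom^\tau(T,R)$ for the resulting complex.

The map $\pi:T\to A$ that sends $[a]$ to $a$ and kills words of other lengths is a
twisting cochain. The operator $\partial_\pi$ makes sense on $\Hom(T,M)$ for any
complex of bimodules $M$, and we put $C(M)=(\Hom(T,M),\partial_\pi)$. Explicitly,
$\partial_\pi e=d_Me+(-1)^{|e|}d_He$, where
\[
  (d_He)[a_1|\cdots|a_n]=a_1e[a_2|\cdots|a_n]-eb[a_1|\cdots|a_n]
  +(-1)^ne[a_1|\cdots|a_{n-1}]a_n
\]
is Hochschild's coboundary. In other words $C(M)=\Hom_{A^e}(B,M)$, where
$B=A\ot T\ot A$ is the bar resolution, with the negative of its usual differential.
Since $B$ is a bounded above complex of projectives, the functor $C$ preserves
quasi-isomorphisms and acyclic complexes.

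The cohomology of $C(A)$ is $\HH^*(A)$. Its cup product is induced by $*$, and so
includes the Koszul sign. Let $\Coder(T)$ be the dg Lie algebra of all coderivations
of $T$, with differential $[b,-]$. The map
\begin{equation}\label{eq:stasheff}
  \Coder(T)\longrightarrow C(A),\qquad X\longmapsto \pi X,
\end{equation}
is a bijection of degree $1$. It carries $[b,-]$ to $-\partial_\pi$ and the commutator
to the Gerstenhaber bracket~\cite{Stasheff}. With these two operations $\HH^*(A)$ is a
Gerstenhaber algebra~\cite{Gerstenhaber}.

\subsection{Weighted complexes}

We call a complex $V$ \emph{weighted} if $V=\prod_{n\ge0}V_n$ as a graded space and
the differential preserves each $V_{\ge n}=\prod_{j\ge n}V_j$. Each
$V_n=V_{\ge n}/V_{\ge n+1}$ is then a complex, the \emph{leading complex} of weight $n$.

\begin{lemma}\label{lem:weight}
Let $\phi:V\to W$ be a chain map, of any degree, between weighted complexes, with
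$\phi(V_{\ge n})\subset W_{\ge n}$ for all $n$. If the induced maps $V_n\to W_n$ are
quasi-isomorphisms, then so is $\phi$.
\end{lemma}

\begin{proof}
The cone $U$ of $\phi$ is weighted, and its leading complexes are acyclic. Thus for a
cocycle $z\in U_{\ge n}$ there is $y_n\in U_n$ with $z-dy_n\in U_{\ge n+1}$. Starting
from any cocycle $z$ and repeating, we obtain $y=(y_0,y_1,\dots)$ with
$z-dy\in\bigcap_nU_{\ge n}=0$.
\end{proof}

For example, the Leibniz rule shows that for $\alpha\in\Der(\Omega)$ and $j\ge1$,
\begin{equation}\label{eq:weights}
  \alpha(P)\subset\Omega_{\ge n}\quad\Longrightarrow\quad
  \alpha(\Omega_{\ge j})\subset\Omega_{\ge n+j-1}.
\end{equation}
Hence $\Der(\Omega)=\prod_n\Hom_{A^e}(P,P^{\ot_A n})$ is weighted, and only $\delta_1$
contributes to the leading differentials. The leading complexes are therefore the
ordinary Hom complexes $\Hom_{A^e}(P,P^{\ot_A n})$.

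\section{A twisting cochain for a projective resolution}\label{sec:theta}

In this section we construct a twisting cochain $\theta:T\to\Omega$, and show that
$\Hom^\theta(T,\Omega)$ computes Hochschild cohomology. Both are done by comparing
$\Omega$ with a polynomial ring.

\subsection{The weak counit as a map of dg algebras}\label{subsec:rho}

Let $A[t]$ be the ordinary polynomial ring over $A$, with $t$ of degree $1$ and weight
$1$. We make it a dg algebra by setting $d(A)=0$ and $dt=-t^2$. Define a continuous
algebra map
\[
  \rho:\Omega\to A[t],\qquad
  \rho(p_1\ot_A\cdots\ot_A p_n)=\mu(p_1)\cdots\mu(p_n)\,t^n,
\]
equal to the identity on $A$. By the Koszul rule, $\rho$ is $-(\mu\ot_A\mu)t^2$ in
weight $2$. So~\eqref{eq:counit} and $\mu d_P=0$ say that
$\rho\delta(p)=-\mu(p)t^2=d\rho(p)$ for $p\in P$. Thus $\rho$ is a map of dg algebras.

Each component $\rho_n:P^{\ot_A n}\to At^n$ is a surjective quasi-isomorphism. This
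follows by induction on $n$, since $P$ is a bounded above complex of projective right
$A$-modules, so that $P\ot_A-$ preserves quasi-isomorphisms. Hence
\[
  \ker\rho=\prod_{n\ge1}N_n,\qquad\text{where each $N_n=\ker\rho_n$ is acyclic.}
\]

Write $t$ also for the map $T\to A[t]$ that sends $[\,]$ to $t$ and kills all longer
words. In $\Hom(T,A[t])$ we have $\partial t=-t*t$, and $[t,f]=0$ for every
$f\in C(A)$. In particular $[t,\pi]=0$, so $\pi+t$ is a twisting cochain.

\subsection{Existence of the twisting cochain}

\begin{prop}\label{prop:theta}
There is a twisting cochain $\theta:T\to\Omega$ with $\rho\theta=\pi+t$.
\end{prop}

\begin{proof}
Start with any linear map $\theta$ of degree $1$ such that $\rho\theta=\pi+t$. Using
subscripts for weight components, we have $\theta_0=\pi$. The map
$F=\partial\theta+\theta*\theta$ takes values in $\ker\rho$, so $F_0=0$. Moreover
\[
  \partial F=\partial\theta*\theta-\theta*\partial\theta=-[\theta,F].
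\]
Suppose that $F$ vanishes in weights less than $n$, where $n\ge1$. The weight $n$
part of the last identity is $\partial_\pi F_n=0$. As $C(N_n)$ is acyclic,
$F_n=\partial_\pi e$ for some $e:T\to N_n$ of degree $1$. Replace $\theta$ by
$\theta-e$. This leaves $\rho\theta$ unchanged, and replaces $F$ by
$F-\partial e-[\theta,e]+e*e$, which vanishes in weights up to $n$. The $n$th step
changes only $\theta_n$, and $F_n$ depends only on $\theta_0,\dots,\theta_n$. Carrying
out the steps for $n=1,2,\dots$ therefore gives $F=0$.
\end{proof}

We fix such a $\theta$. In weights $1$ and $2$, the equation
$\partial\theta+\theta*\theta=0$ reads
\begin{equation}\label{eq:low}
  \partial_\pi\theta_1=0,\qquad
  \partial_\pi\theta_2+\delta_2\theta_1+\theta_1*\theta_1=0 .
\end{equation}
The first equation says that $\theta_1$, viewed as a bimodule map $B\to P$ of degree
$1$, is a chain map. Since $\mu\theta_1[\,]=1$, it lifts the identity of $A$. Up to
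the shift, then, $\theta_1$ is a comparison map of projective resolutions, and so it
is a homotopy equivalence.

\subsection{Cohomology of the twisted complex}

Put $E=\Hom^\theta(T,\Omega)$. This complex is weighted, and as $\theta_0=\pi$ its
leading complexes are the $C(P^{\ot_A n})$.

\begin{prop}\label{prop:E}
The map $\epsilon_*:E\to C(A)$, $e\mapsto\epsilon e$, is a quasi-isomorphism.
\end{prop}

\begin{proof}
It factors as
\[
  E\xrightarrow{\ \rho_*\ }\Hom^{\pi+t}(T,A[t])\xrightarrow{\ t\,\mapsto 0\ }C(A).
\]
On leading complexes $\rho_*$ induces the quasi-isomorphisms $C(\rho_n)$, so it is a
quasi-isomorphism by Lemma~\ref{lem:weight}.

Each element of the middle complex is uniquely a sum $\sum_n t^n*f_n$ with
$f_n\in C(A)$. The sum is finite, because $C(A)$ lies in nonnegative degrees. The
derivation $\partial_{\pi+t}$ acts on $C(A)$ as $\partial_\pi$, and it sends $t$ to
$-t^2+[t,t]=t^2$. It therefore sends $t^n$ to $t^{n+1}$ for odd $n$ and to $0$ for even
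$n$. So the middle complex is $K\ot C(A)$, where
\begin{equation}\label{eq:K}
  K:\qquad \kk\xrightarrow{\ 0\ }\kk t\xrightarrow{\ \cong\ }\kk t^2
  \xrightarrow{\ 0\ }\kk t^3\xrightarrow{\ \cong\ }\kk t^4\xrightarrow{\ 0\ }\cdots .
\end{equation}
Since $K$ is the direct sum of $\kk$ and a contractible complex, the second map is
also a quasi-isomorphism.
\end{proof}

\section{$A_\infty$-coderivations and Hochschild cohomology}\label{sec:main}

In this section we let $\Der(\Omega)$ and $\Coder(T)$ act on $\theta$ and deduce the
theorem. We close with the example of the bar resolution.

\subsection{Main Theorem}

\begin{theorem}[{\cite[Theorem~4.1.1]{NVW}}]\label{mainthm}
For any shifted projective bimodule resolution $P$ of $A$ and any
$A_\infty$-coalgebra structure on it, the cup product and the bracket descend to
$\Coder^\infty(P)/\Inn^\infty(P)$, and the map
$\alpha\mapsto f_\alpha=(-1)^{|\alpha|}\alpha_0\theta_1$ induces an isomorphism of
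Gerstenhaber algebras
\[
  \big(\Coder^\infty(P)/\Inn^\infty(P)\big)[1]\ \cong\ \HH^*(A).
\]
\end{theorem}

As in~\cite{NVW}, the shift places a coderivation of degree $n$ in degree $n+1$. The
proof is given in Section~\ref{subsec:proof}, after one more lemma.

\subsection{Evaluation at the twisting cochain}

Consider the dg Lie algebra
\[
  \g=\Der(\Omega)\times\Coder(T),
\]
whose differential is $D=[(\delta,b),-]$. As a graded Lie algebra, it acts by
derivations on the convolution algebra $\Hom(T,\Omega)$. The action of a homogeneous
element $x=(\alpha,X)$ is
\[
  x\cdot e=\alpha e-(-1)^{|x||e|}eX ,
\]
so that $(\delta,b)$ acts as $\partial$. Define $\ev:\g\to E$, of degree $1$, by
$\ev(x)=x\cdot\theta$. Since $\partial\theta=-\theta*\theta$ and
$x\cdot(\theta*\theta)=(-1)^{|x|}[\theta,x\cdot\theta]$, we have
\begin{equation}\label{eq:ev}
  \ev(Dx)=\partial(x\cdot\theta)-(-1)^{|x|}x\cdot\partial\theta
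  =\partial_\theta\ev(x).
\end{equation}

\begin{lemma}\label{lem:ev}
The restrictions of $\ev$ to $\Der(\Omega)$ and to $\Coder(T)$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
A derivation $\alpha$ kills $A$, so $\ev(\alpha)=\alpha\theta_1+\alpha\theta_2+\cdots$.
By~\eqref{eq:weights}, this map respects the filtrations by weight, and on leading
complexes it is
\[
  \Hom_{A^e}(P,P^{\ot_A n})\longrightarrow\Hom_{A^e}(B,P^{\ot_A n}),\qquad
  \alpha_n\longmapsto\alpha_n\theta_1 .
\]
As $\theta_1$ is a homotopy equivalence, Lemma~\ref{lem:weight} gives the first claim.

For a coderivation $X$ we have $\epsilon_*\ev(X)=-(-1)^{|X|}\pi X$. Up to sign this is
the bijection~\eqref{eq:stasheff}, so the second claim follows from
Proposition~\ref{prop:E}.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}\label{subsec:proof}

\begin{proof}
We begin with the bracket. Let $L=\g\ltimes E$ be the semidirect product of graded Lie
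algebras. Thus $L=\g\oplus E$, the bracket on $E$ is the commutator for $*$, and
$[x,e]=x\cdot e$. The inner derivation of $L$ defined by the element
$(\delta,b)+\theta$ is
\[
  d_L(x+e)=Dx+\partial_\theta e-(-1)^{|x|}\ev(x),
\]
and $d_L^2=0$ by~\eqref{eq:ev}. So $L$ is a dg Lie algebra, and the projections
\begin{equation}\label{eq:roof}
  \Der(\Omega)\longleftarrow L\longrightarrow\Coder(T)
\end{equation}
are surjective maps of dg Lie algebras. The kernel of the projection onto one factor
of $\g$ is the cone of the restriction of $\ev$ to the other factor. By
Lemma~\ref{lem:ev} both kernels are acyclic, so both projections are
quasi-isomorphisms. Together with~\eqref{eq:stasheff}, they give a linear bijection
\[
  \Phi:\Coder^\infty(P)/\Inn^\infty(P)=H^*(\Der(\Omega))\longrightarrow\HH^{*+1}(A)
\]
that preserves brackets.

To compute $\Phi$, lift an $A_\infty$-coderivation $\alpha$ to a cocycle
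$(\alpha,X)+e$ of $L$. This is possible because a surjective quasi-isomorphism is
surjective on cocycles. Then $\Phi(\alpha)$ is the class of $\pi X$, and
\[
  \partial_\theta e=(-1)^{|\alpha|}\alpha\theta-\theta X .
\]
Applying $\epsilon$ gives $\partial_\pi(\epsilon e)=f_\alpha-\pi X$. So $\Phi(\alpha)$
is the class of $f_\alpha$.

Finally, let $\alpha$ and $\beta$ be $A_\infty$-coderivations. So is
$\alpha\smile\beta$, by Lemma~\ref{lem:cup}. The components $\alpha_0,\beta_0:P\to A$
are chain maps, hence so is $\alpha_0\ot_A\beta_0$. By~\eqref{eq:low} we have
$\delta_2\theta_1\sim-\theta_1*\theta_1$ in $C(P\ot_AP)$. With~\eqref{eq:cup0} this
gives
\[
  f_{\alpha\smile\beta}
  =(-1)^{|\alpha|+1}(\alpha_0\ot_A\beta_0)\delta_2\theta_1
  \sim(-1)^{|\alpha|}(\alpha_0\ot_A\beta_0)(\theta_1*\theta_1)
  =f_\alpha*f_\beta ,
\]
where in the last step $\beta_0$ passes $\theta_1$ and contributes $(-1)^{|\beta|}$.
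Since $\Phi$ is injective, the class of $\alpha\smile\beta$ depends only on the classes
of $\alpha$ and $\beta$, and $\Phi$ is multiplicative. The bijection $\Phi$ now
preserves both operations. The Gerstenhaber axioms hold in its target, so they hold in
its source, and $\Phi$ is an isomorphism of Gerstenhaber algebras.
\end{proof}

The proof yields a statement at the level of complexes. It also returns the two
results, \cite[Lemma~4.3.1 and Theorem~4.4.6]{NVW}, on which the original argument was
built.

\begin{coro}
The dg Lie algebras $\Der(\Omega)$ and $\Coder(T)$ are quasi-isomorphic. Every cocycle
in $\Hom_{A^e}(P,A)$ is the component $\alpha_0$ of an $A_\infty$-coderivation
$\alpha$, and an $A_\infty$-coderivation $\alpha$ is inner exactly when
$\alpha_0\sim0$.
\end{coro}

\begin{proof}
The first statement is~\eqref{eq:roof}. The chain map $\alpha\mapsto\alpha_0$ from
$\Der(\Omega)$ to $\Hom_{A^e}(P,A)$ is surjective. It is a quasi-isomorphism by
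Theorem~\ref{mainthm}, since $\theta_1$ is a homotopy equivalence. The other statements
follow.
\end{proof}

\subsection{The bar resolution}

One may think of $L$ as the stabilizer of $\theta$ in $\g$, taken up to homotopy. For
the bar resolution the strict stabilizer suffices.

\begin{example}
Let $P$ be $A\ot T\ot A$ with degrees raised by $1$, and let $\mu$ be the
multiplication $A\ot A\to A$. Put $\theta_1(c)=1\ot c\ot 1$ and $\theta=\pi+\theta_1$.
Take $\delta_1$ to be the usual bar differential, define $\delta_2$ by
$\delta_2\theta_1=-\theta_1*\theta_1$, and set $\delta_n=0$ for $n>2$. Up to signs this
is the standard dg coalgebra structure on the bar resolution, and $\theta$ is a
twisting cochain with $\rho\theta=\pi+t$. For each $X\in\Coder(T)$ there is exactly one
$\alpha$ with $(\alpha,X)\cdot\theta=0$, given by
\[
  \alpha_0\theta_1=(-1)^{|X|}\pi X,\qquad
  \alpha_1\theta_1=(-1)^{|X|}\theta_1X,\qquad
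  \alpha_n=0\quad(n\ge2).
\]
The stabilizer of $\theta$ is a Lie subalgebra of $\g$, and it is a subcomplex
by~\eqref{eq:ev}. Hence $X\mapsto\alpha$ is a map of dg Lie algebras, with
$f_\alpha=\pi X$. Up to sign conventions, this is the link with Stasheff's
coderivations described in~\cite[Section~4.6]{NVW} and in the introduction
of~\cite{LVdB}.
\end{example}

\end{document}
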